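\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[$q$-Heun equation and Painlev\'e equations over finite fields]
{$q$-Heun equation and discrete Painlev\'e equations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the conjectures of Joshi and Roffelsen on the orbits of the first $q$-Painlev\'e equation over a finite field, starting from the $q$-Heun equations on the exceptional curves of the initial-value space.
The orbit lengths are given exactly by the order of an explicit point on an explicit cubic.
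We also describe the return map of the other discrete Painlev\'e equations over finite fields.
\end{abstract}
\maketitle

\section{Introduction}
The discrete Painlev\'e equations are non-autonomous difference equations of second order.
Sakai \cite{Sak} attached to each of them a family of rational surfaces, the initial-value spaces, on which the time evolution is bijective.
Over a finite field every orbit is therefore periodic, and one may ask for the periods.
An autonomous integrable map is a translation on a pencil of curves of genus one \cite{Tsu,JRV}, and Roberts and Vivaldi \cite{RV} proposed the resulting Hasse bound on the periods as a test of integrability.
Discrete Painlev\'e equations over finite fields were studied in \cite{KMTT}.

Joshi and Roffelsen \cite{JR1} considered the first $q$-Painlev\'e equation
\begin{equation}
\varphi :\quad \overline{x}=\frac{qt}{qx-y},\qquad \overline{y}=\frac{qx}{y},\qquad \overline{t}=qt \label{eq:qP}
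\end{equation}
over a field $\F$ with $Q$ elements. (They write $s$ and $q$ for our $q$ and $Q$.)
Let $r$ be the order of $q$ in $\F^\times$.
The length of an orbit $\gamma$ is divisible by $r$, and $\#\gamma/r$ is called its reduced length.
On the basis of computations, they conjectured that the reduced length is at most $Q+2\sqrt Q+1$, and more precisely that
\begin{equation}
\frac{Q+1-2\sqrt Q}{d}\le \frac{\#\gamma}{r}\le \frac{Q+1+2\sqrt Q}{d} \label{eq:bins}
\end{equation}
for some positive integer $d$.
They also obtained an integral of motion from a Lax pair, and conjectured that its level curves have genus one in general, although their degree grows with $r$.
Integrals for further Painlev\'e equations in positive characteristic were found in \cite{JR2,JLR}, and the genus statement is still listed as a conjecture in \cite{JLR}.

In this paper we prove these conjectures for every finite field, and we determine the orbit lengths exactly.

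We start from an idea of Sasaki, Takagi and Takemura \cite{STT}.
The $q$-Heun equation \cite{Hahn} is a three-term linear $q$-difference equation with quadratic coefficients, and the linear term of the middle coefficient is its accessory parameter.
It was shown in \cite{STT} that the Lax equation of $q$-$P(D_5^{(1)})$ turns into the $q$-Heun equation on each exceptional curve of the initial-value space, with the coordinate of the curve as the accessory parameter. Analogous results were given for the types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$.
The same procedure applies to Eq.~(\ref{eq:qP}).
For example, if we put $(x,y)=(1/u,1+uv)$ in its Lax equation and let $u=0$, we find
\begin{equation*}
\psi(qz)-\{z^2+(q^{-1}-v)z+t\}\psi(z)+q^{-3}z^3\psi(z/q)=0 .
\end{equation*}
When $q$ has order $r$, this is a periodic recurrence, and the trace of its monodromy is a polynomial of degree $r$ in the accessory parameter.
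It follows that the integral of motion $I$ is regular on the whole initial-value space, and that it defines a fibration by curves of arithmetic genus one.

We then use the Lax pair to compare the level curves with the spectral curves.
The result, Theorem \ref{thm:main}, holds over any field.
The Jacobian of the curve $I=c$ is
\begin{equation}
\Gamma_{T,c}:\quad \eta^2+c\,\xi\eta-T\eta=\xi^3-T\xi^2,\qquad T=t^r, \label{eq:cubic}
\end{equation}
and $\varphi^r$ is the translation by the point $P=(0,0)$.
Over $\F$, the reduced length of an orbit is thus the order of $P$, or $1$ if the orbit passes through a singular point of the level curve.
This proves Eq.~(\ref{eq:bins}) (Theorem \ref{thm:finite}).
For fixed $r$ and large prime fields, we also compute the proportion of points whose orbit has $d=1$ (Theorem \ref{thm:density}).

For a general discrete Painlev\'e equation over $\F$, we show that the return map is a translation on a pencil of genus one, composed with an automorphism which is trivial on the Picard group (Theorem \ref{thm:general}).
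When this automorphism is the identity, as it always is for $q$-$P(D_5^{(1)})$, Eq.~(\ref{eq:bins}) holds for all orbits which avoid the $(-2)$-curves.
Note that the existence of such a pencil for torsion parameters goes back to Halphen, and that Carstea and Takenawa \cite{CT} related these pencils to integrable maps and $q$-Painlev\'e equations.
Their translations were studied in \cite{Giz,CD}, and their relative Jacobians appear as moduli spaces of sheaves in the work of Rains \cite{Rai}.
What Eq.~(\ref{eq:bins}) requires in addition is control of the return map itself, rather than of a power of it, on every fibre and in every characteristic.

Three sections follow.
In section \ref{sec:Heun} we derive the $q$-Heun equations for Eq.~(\ref{eq:qP}) and construct the fibration.
In section \ref{sec:orbits} we identify its Jacobian and count the orbits.
Section \ref{sec:other} treats the other discrete Painlev\'e equations.

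\section{First $q$-Painlev\'e equation, initial-value space, Lax pair and $q$-Heun equation} \label{sec:Heun}

In this section $k$ is an arbitrary field and $q,t\in k^\times$.

\subsection{The initial-value space} $ $

Consider the smooth toric surface whose fan has the rays
\begin{equation*}
(1,0),\ (1,1),\ (1,2),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1),\ (1,-1).
\end{equation*}
The ray $(i,j)$ stands for the boundary curve along which $x$ and $y$ have orders $i$ and $j$.
The curves $(-1,0)$, $(1,-1)$, $(1,2)$, $(-1,-1)$ have self-intersection $-1$, and the others have self-intersection $-2$.
On these four curves we blow up the points $y=1$, $xy=t$, $x^2/y=t$, $y/x=q$ respectively.
The resulting surface $X_t$ is an eight-fold blow-up of $\PP^1\times\PP^1$.
The strict transform $D$ of the boundary is a cycle of eight $(-2)$-curves $D_j$, and the form $\omega=dx\wedge dy/(xy)$ has divisor $-D$.

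The initial-value space is $U_t=X_t\setminus D$.
It is the disjoint union of the torus $xy\ne0$ and four exceptional affine lines $\E_i$, given by $u=0$ in the charts
\begin{align*}
\E_1:&\ (x,y)=(1/u,\ 1+uv), & \E_2:&\ (x,y)=(u(t+uv),\ 1/u),\\
\E_3:&\ (x,y)=(u(t+uv),\ u^2(t+uv)), & \E_4:&\ (x,y)=\Bigl(\frac{1}{u(q+uv)},\ \frac1u\Bigr).
\end{align*}
In each chart the binomial $1+uv$, $t+uv$ or $q+uv$ is required to be non-zero.

In the first chart of $U_{qt}$, Eq.~(\ref{eq:qP}) reads $\overline u=(qx-y)/(qt)$, $\overline v=qt/y$.
Hence $\varphi$ maps the torus onto the part $\overline v\neq0$ of this chart, and it maps $\E_4$ onto the line $\overline v=0$ by $\overline u=-v/(q^2t)$.
It is also regular along the other three lines, and it maps $\E_1\to\E_2$, $\E_2\to\E_3$, $\E_3\to\E_4$ by
\begin{equation*}
\overline v=qt(1-qv),\qquad \overline v=qv,\qquad \overline v=q(qv-t)/t .
\end{equation*}
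Since $\varphi$ is birational, bijective and preserves $\omega$, it is an isomorphism $U_t\to U_{qt}$.
These formulas are valid over $\Z[q^{\pm1},t^{\pm1}]$.

\subsection{The Lax pair} $ $

We use the following gauge of the Lax pair in \cite{JR1}.
Set $l(z)=q(y-1)z/y-t/x$ and
\begin{align*}
A(z)&=\begin{pmatrix} z^2/y & z(z-x)\\ z\,l(z)/(qy) & \{(z-x)l(z)+yz\}/q\end{pmatrix},\\
B(z)&=\begin{pmatrix} q(1-\overline y+\overline y/y)+q^2t/(yz) & q\overline y\\ q-y/x & 0\end{pmatrix}.
\end{align*}
Let $\overline A$ be the matrix $A$ at $(\overline x,\overline y,\overline t)$. Multiplying out, we obtain
\begin{equation}
\overline A(z)B(z)=B(qz)A(z),\qquad \det A(z)=z^3/q . \label{eq:compat}
\end{equation}
The matrix $A(z)$ is quadratic in $z$. Its constant term is $\diag(0,t/q)$, and its leading coefficient has trace $1$ and determinant $0$.

The system $\Psi(qz)=A(z)\Psi(z)$ is gauge equivalent to the scalar equation for its first component,
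\begin{equation}
\psi(qz)-a(z)\psi(z)+b(z)\psi(z/q)=0, \label{eq:L1}
\end{equation}
where
\begin{equation*}
a(z)=z^2+t+z\Bigl(\frac xy-x-\frac tx+y\,\frac{z-x}{z-qx}\Bigr),\qquad b(z)=\frac{z^3}{q^2}\cdot\frac{z-x}{z-qx}.
\end{equation*}
Following \cite{STT}, we restrict Eq.~(\ref{eq:L1}) to the exceptional lines.

\subsubsection{The line $\E_1$} $ $

Here $x/y-x=-v/(1+uv)$ and $(z-x)/(z-qx)=(1-uz)/(q-uz)$. At $u=0$ we get
\begin{equation*}
a(z)=z^2+(q^{-1}-v)z+t,\qquad b(z)=z^3/q^3 .
\end{equation*}

\subsubsection{The lines $\E_2$ and $\E_3$} $ $

We write $y(z-x)/(z-qx)=y+(q-1)xy/(z-qx)$.
The function $v/(t+uv)$ equals $y-t/x$ in the second chart and $x/y-t/x$ in the third.
At $u=0$ we get $b(z)=z^3/q^2$ in both cases, and
\begin{equation*}
a(z)=z^2+(v/t)z+qt\ \text{ on }\E_2,\qquad a(z)=z^2+(v/t)z+t\ \text{ on }\E_3 .
\end{equation*}

\subsubsection{The line $\E_4$} $ $

We write $y(z-x)/(z-qx)=y/q+(1-q^{-1})yz/(z-qx)$ and use $y/q-x=v/\{q(q+uv)\}$. At $u=0$ we get
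\begin{equation*}
a(z)=z^2/q+(q+v)z/q^2+t,\qquad b(z)=z^3/q^3 .
\end{equation*}

On each of the four lines, a gauge factor $\vartheta$ with $\vartheta(qz)=z\vartheta(z)$ replaces the coefficients $1,a,b$ by $z,a,qb/z$, which have degree at most two.
Thus we have degenerate $q$-Heun equations.
The coordinate $v$ occurs only in the accessory parameter, which is a polynomial of degree one in $v$.

\subsection{The case where $q$ is a root of unity} $ $

From now on $q$ has finite order $r$. Set
\begin{equation*}
M(z)=A(q^{r-1}z)\cdots A(qz)A(z),\qquad Z=\prod_{j=0}^{r-1}q^jz=(-1)^{r-1}z^r,\qquad T=t^r .
\end{equation*}
Since $M(qz)A(z)=A(z)M(z)$, the trace of $M$ is a polynomial in $Z$.
The extreme coefficients of $A$ and Eq.~(\ref{eq:compat}) give
\begin{equation}
\tr M(z)=Z^2+IZ+T,\qquad \det M(z)=Z^3, \label{eq:trace}
\end{equation}
where $I$ is a Laurent polynomial in $x$ and $y$.
We have $\overline MB=BM$, so $I$ is invariant under $\varphi$.
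Up to normalization, it is the integral found in \cite{JR1}.
We denote the level curve $I=c$ in $U_t$ by $C_{t,c}$.

\begin{prop} \label{prop:fib} $ $\\
(i) The function $I$ is regular on $U_t$, and its restriction to each $\E_i$ is a polynomial in $v$ of degree exactly $r$.\\
(ii) It extends to a morphism $X_t\to\PP^1$ whose fibre at infinity is $rD$.\\
(iii) Every $C_{t,c}$ is a geometrically integral projective curve of arithmetic genus one.
\end{prop}
\begin{proof}
We may assume that $k$ is algebraically closed.

(i) The trace of $M$ can be computed from the companion matrices of Eq.~(\ref{eq:L1}).
Hence it is a polynomial in the $a(q^jz)$ and $b(q^jz)$, equal to $\prod_j a(q^jz)$ plus terms with fewer factors $a$.
All these factors are regular at $u=0$.
If $E$ is the accessory parameter on $\E_i$, we obtain $\tr M=E^rZ+(\text{lower powers of }E)$, which proves (i).

(ii) The polar divisor $F$ of $I$ is non-zero and supported on $D$.
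It is linearly equivalent to the zero divisor of $I-c$, which contains no $D_j$ for general $c$. So $F\cdot D_j\geq0$ for all $j$.
The sum of these numbers is $F\cdot D=0$, hence they all vanish, and $F=nD$ for some $n>0$.
The zero divisor of $I-c$ is then disjoint from $D$ for every $c$, so $I$ is a morphism.
The closure of $\E_1$ meets $D$ transversally in one point, and (i) gives $n=r$.

(iii) The arithmetic genus is one by adjunction.
Let $C$ be an irreducible component of $C_{t,c}$.
It is complete, so it meets the torus, where it is defined by a Laurent polynomial.
Let $n_i$ be its intersection number with the closure of $\E_i$.
Because $C$ is disjoint from $D$, the successive edges of the Newton polygon are
\begin{equation*}
n_1(0,1),\quad n_4(-1,1),\quad n_2(-1,-1),\quad n_3(2,-1).
\end{equation*}
Their sum is zero, so $(n_1,n_2,n_3,n_4)=(n-2j,n-j,n,n+j)$ with integers $n,j$.
Twice the area of the polygon is $n_1n_4+3n_2n_3$, and therefore
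\begin{equation*}
C^2=n_1n_4+3n_2n_3-\sum_i n_i^2=-8j^2 .
\end{equation*}
Adjunction gives $C^2\ge-2$. Hence $j=0$ and $n>0$.

Each edge polynomial vanishes only at the centre of the corresponding blow-up.
After multiplication by a monomial, the four edge polynomials are thus constant multiples of
\begin{equation*}
(x/y-x)^n,\quad (y-qx)^n,\quad (y-t/x)^n,\quad (x/y-t/x)^n .
\end{equation*}
Comparing the coefficients at the four vertices, we get $q^n=1$, and so $n\geq r$.
The whole fibre has intersection number $r$ with the closure of $\E_1$.
It therefore has a single component, of multiplicity one.
\end{proof}

\section{On the return map and the lengths of the orbits} \label{sec:orbits}

The return map $\Phi=\varphi^r$ is an automorphism of $U_t$ which preserves each $C_{t,c}$.
We write $C^{\sm}$ for the smooth locus of a curve $C$.

\subsection{The spectral curve} $ $

By Eq.~(\ref{eq:trace}), the eigenvalues $w$ of $M$ at a point of $C_{t,c}$ satisfy
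\begin{equation}
w^2-(Z^2+cZ+T)w+Z^3=0,\qquad Z\ne0 . \label{eq:spec}
\end{equation}
The substitution $\xi=TZ/w$, $\eta=T^2/w$ identifies this affine curve with the projective cubic $\Gamma_{T,c}$ of Eq.~(\ref{eq:cubic}), minus the four smooth points
\begin{equation*}
O,\qquad P=(0,0),\qquad -P=(0,T),\qquad -2P=(T,0).
\end{equation*}
Here $O$ is the point at infinity, which is the zero of the group $\Gamma_{T,c}^{\sm}$.
The function $Z$ has simple zeros at $O$ and $-P$, and its poles are $P$ and $-2P$.
The discriminant of the cubic is $T^3\Delta(T,c)$, where
\begin{equation*}
\Delta(T,c)=c^4-c^3-8Tc^2+36Tc+16T^2-27T .
\end{equation*}

Eq.~(\ref{eq:cubic}) is Tate's normal form.
The four points above are distinct, so the order of $P$ is at least $4$.
With $e=1-c$ we have $2P=(T,Te)$, $3P=(e,T-e)$ and $-3P=(e,e^2)$. Hence
\begin{equation}
4P=O\Leftrightarrow e=0,\quad 5P=O\Leftrightarrow e=T,\quad 6P=O\Leftrightarrow e+e^2=T . \label{eq:456}
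\end{equation}

\begin{prop} \label{prop:torsion}
Let $k$ be algebraically closed.
Suppose that a point of $C_{t,c}^{\sm}$ is fixed by $\Phi^n$, $n\ge1$, and that its orbit under $\varphi$ avoids the lines $\E_i$.
Then $nP=O$ in $\Gamma_{T,c}^{\sm}$.
\end{prop}
\begin{proof}
Let $B_j$ be the matrix $B$ at the $j$-th point of the orbit, and set $N=B_{nr-1}\cdots B_1B_0$.
By Eq.~(\ref{eq:compat}) we have $N(qz)A(z)=A(z)N(z)$. Hence $N$ commutes with $M$, and $\tr N$ is invariant under $z\to qz$.
Each $B_j$ is linear in $1/z$ with a leading coefficient of the form $\diag(*,0)\neq0$, and $\det B_j$ is a non-zero constant.
Therefore $\det N\in k^\times$, and $\tr N$ is a polynomial of degree exactly $n$ in $1/Z$.

We claim that $M(z_0)$ is not scalar for any $z_0\in k^\times$.
Suppose that it equals the scalar $\lambda$, which is non-zero by Eq.~(\ref{eq:trace}).
Differentiating with respect to $(x,y)$, we obtain
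\begin{equation*}
0=d\det M(z_0)=\lambda\, d\tr M(z_0)=\lambda Z(z_0)\,dI .
\end{equation*}
This is impossible at a smooth point of $C_{t,c}$.

It follows that $N=f+gM$ with unique $f,g\in k(z)$.
The polynomials $M_{12}$, $M_{21}$, $M_{11}-M_{22}$ have no common zero in $k^\times$, so $f$ and $g$ are Laurent polynomials.
Conjugation by $A(z)$ and uniqueness show that $f,g\in k[Z^{\pm1}]$.

The function $\nu=f+gw$ is regular on the curve (\ref{eq:spec}), and it satisfies $\nu^2-(\tr N)\nu+\det N=0$.
So it is a unit on this curve, including any singular point, and also at the two points over $Z=\infty$.
Its norm $\det N$ is constant and its trace $\tr N$ has a pole of order $n$ at $Z=0$.
Hence its orders at $O$ and $-P$ are $n$ and $-n$, in some order, and $nP=O$.
\end{proof}

\subsection{The Jacobian of the level curve} $ $

We use the following standard fact (see \cite[\S8]{AK} and \cite[Chapter II]{DR}).
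For a flat projective family of geometrically integral curves of arithmetic genus one, $\Pic^0$ is the smooth locus of a family of Weierstrass cubics, and the Abel map identifies the smooth locus of the given family with the torsor $\Pic^1$.

\begin{theorem} \label{thm:main}
Let $k$ be a field, let $q\in k^\times$ have order $r$, and let $t\in k^\times$, $c\in k$, $T=t^r$.
Then $C_{t,c}^{\sm}$ is a torsor over $k$ under $\Gamma_{T,c}^{\sm}$, on which $\Phi$ acts as the translation by $P$.
The curve $C_{t,c}$ is smooth of genus one if $\Delta(T,c)\neq0$. Otherwise it has geometric genus zero and exactly one singular point.
\end{theorem}
\begin{proof}
Let $\zeta\in\mathbb C$ be a primitive $r$-th root of unity, and regard $t$ and $c$ as indeterminates.
We work over $R=\Z[\zeta,1/r,t^{\pm1}]$ with $q=\zeta$, and set $S=\operatorname{Spec}R[c]$.
Every case of the theorem is obtained from this one by specialization.

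By Proposition \ref{prop:fib}, the sections $1$ and $I$ generate $\mathcal O(rD)$ on every geometric fibre over $R$.
Hence $I:U_t\to S$ is projective, and its fibres are geometrically integral of arithmetic genus one.
It is flat, because both schemes are regular and the fibres have constant dimension.
Let $J$ be its $\Pic^0$, and let $U^{\sm}$ be the open set where it is smooth.

The generic fibre is a smooth curve in characteristic zero, and $\Phi$ preserves the differential $\omega/dI$ on it. So $\Phi$ is a translation there.
The morphism $\Phi-\mathrm{id}:U^{\sm}\to J$ therefore has two pull-backs to $U^{\sm}\times_SU^{\sm}$ which agree generically, and hence everywhere.
It descends to a section $P'$ of $J$, and $\Phi$ is the translation by $P'$ on every fibre.

At every geometric point of $S$, we have
\begin{equation}
nP'=O\ \text{ in }J\quad\Longrightarrow\quad nP=O\ \text{ in }\Gamma_{T,c}^{\sm}. \label{eq:imp}
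\end{equation}
Indeed, if $nP'=O$, then $\Phi^n$ fixes all points of $C_{t,c}^{\sm}$.
Each of the $r$ curves $C_{q^jt,c}$ meets the lines $\E_i$ in a finite set, so all but finitely many of these points satisfy the assumption of Proposition \ref{prop:torsion}.

In particular $P'$, $2P'$ and $3P'$ are nowhere zero.
Locally on $S$, take a Weierstrass equation of $J$, with the usual coefficients $a_i$, in which $P'=(0,0)$.
Since $2P'$ is nowhere zero, $a_3$ is a unit, and we can arrange $a_4=0$.
Since $3P'$ is nowhere zero, $a_2$ is then a unit, and we can rescale so that $a_2=a_3$.
This form is unique, so the local forms glue. We obtain
\begin{equation*}
(J,P')\simeq(\Gamma^{\sm}_{T',c'},(0,0)),\qquad T'\in R[c]^\times=R^\times,\quad c'\in R[c].
\end{equation*}

It remains to prove $T'=T$ and $c'=c$. We embed $R$ in $\mathbb C$.
The complex surface $U_t$ has Euler number $4$, so it has singular fibres as well as smooth ones.
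Hence $e'=1-c'$ is a non-constant polynomial in $e=1-c$.
We now combine Eqs.~(\ref{eq:456}) and (\ref{eq:imp}).
For $n=4$, the only root of $e'$ is $e=0$, so $e'=\lambda e^j$ with $\lambda\neq0$ and $j\ge1$.
For $n=5$, the only root of $\lambda e^j=T'$ is $e=T$, so $j=1$ and $T'=\lambda T$.
For $n=6$, a root of $e+\lambda e^2=T$ satisfies $e+e^2=T$. Such a root is non-zero, so $\lambda=1$.

The last two assertions follow, since $C^{\sm}_{t,c}$ is complete exactly when $\Gamma_{T,c}^{\sm}$ is.
\end{proof}

For example, let $q=-1$. Then $I=(y-x+x/y-t/x)^2+4x(y-1)-2t$.
At $(x,y,t)=(1,1,4)$ we have $e=0$, and at $(1,1,2)$ we have $e=T$.
Iterating Eq.~(\ref{eq:qP}) through the charts gives orbits of lengths $8$ and $10$, in agreement with Eq.~(\ref{eq:456}).

\subsection{The case of a finite field} $ $

The map $\varphi$ permutes the finite set $\mathcal U(\F)=\bigsqcup_{t\in\F^\times}U_t(\F)$.
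The following theorem proves the conjecture on its orbits.

\begin{theorem} \label{thm:finite}
Let $\F$ be a field with $Q$ elements, and let $q\in\F^\times$ have order $r$.
Let $\gamma$ be the orbit of a point of $C_{t,c}(\F)$.
If this point is singular on $C_{t,c}$, then $\#\gamma=r$.
Otherwise $\#\gamma/r$ is the order of $P$ in $\Gamma^{\sm}_{t^r,c}(\F)$.

Consequently every orbit satisfies Eq.~(\ref{eq:bins}) for some integer $d\geq1$, and the reduced lengths $2$ and $3$ never occur.
The permutation $\Phi$ of $U_t(\F)$ has the same cycle type as the autonomous map obtained by replacing $(q,t)$ with $(1,t^r)$.
\end{theorem}
\begin{proof}
The reduced length is the period under $\Phi$.
A singular point of $C_{t,c}$ is unique, so it is rational and fixed. In this case Eq.~(\ref{eq:bins}) holds with $d=Q+1$.
The period of a smooth point is the order of $P$ by Theorem \ref{thm:main}.
It is at least $4$, and it divides $\#\Gamma^{\sm}_{t^r,c}(\F)$.
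The latter number differs from $Q+1$ by at most $2\sqrt Q$. This is Hasse's theorem for a smooth cubic, and for a singular cubic the number is $Q-1$, $Q$ or $Q+1$.
Hence Eq.~(\ref{eq:bins}) holds with $d$ the index of $\langle P\rangle$.

A torsor under a connected algebraic group over $\F$ has a rational point \cite{Lan}.
So $C^{\sm}_{t,c}(\F)$ can be identified with $\Gamma^{\sm}_{t^r,c}(\F)$, and the cycle type of $\Phi$ on $C_{t,c}(\F)$ depends only on $(t^r,c)$.
\end{proof}

For each fixed $r$, the upper bound is asymptotically attained by a positive proportion of the points.

\begin{theorem} \label{thm:density}
Fix $r$. Let $p\to\infty$ through primes with $r\mid p-1$, and let $q\in\F_p^\times$ have order $r$.
The proportion of points of $\mathcal U(\F_p)$ whose orbit has reduced length at least $p+1-2\sqrt p$ is
\begin{equation*}
\prod_{\ell\nmid p-1}\Bigl(1-\frac1{\ell(\ell-1)}\Bigr)\prod_{\ell\mid p-1}\Bigl(1-\frac1{\ell^2}-\frac1{\ell(\ell^2-1)}\Bigr)+o(1),
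\end{equation*}
where $\ell$ runs over the primes.
\end{theorem}
\begin{proof}
Every level curve has $p+O(\sqrt p)$ points, and for each $t$ at most four of them are singular.
By Theorem \ref{thm:finite}, we need the proportion of pairs $(t,c)$ with $\Delta\ne0$ for which $P$ generates $\Gamma(\F_p)$, where $\Gamma=\Gamma_{t^r,c}$.
Say that a prime $\ell$ is bad for $(t,c)$ if $P$ does not generate $\Gamma(\F_p)/\ell\,\Gamma(\F_p)$.
By Tate's normal form, the pairs $(T,c)$ with $T\Delta\neq0$ correspond bijectively to the isomorphism classes of elliptic curves with a point of order at least $4$.

Fix $L\ge3$, and let $n$ be the product of the primes $\ell\le L$.
The choice of a basis of $\Gamma[n]$ and of an $n$-th part of $P$ defines a Galois covering of the set $t\Delta\neq0$ in the $(t,c)$-plane, with group $(\Z/n)^2\rtimes GL_2(\Z/n)$.
Its geometric monodromy group over $\mathbb C$ is $(\Z/n)^2\rtimes SL_2(\Z/n)$.
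To see this, fix the Weil pairing of the basis.
For $r=1$ the covering is then a dense open set of the universal elliptic curve of level $n$, so it is connected.
On it we have $T=-\psi_3(P)^3/\psi_2(P)^8$, where $\psi_2$ and $\psi_3$ are the division polynomials.
Thus $T$ has a zero of order $3$ and a pole of order $8$, and the equation $t^r=T$ is irreducible for every $r$.

By the Chebotarev theorem in families \cite[\S9.7]{KS}, the Frobenius classes $(v,g)$ become equidistributed in the coset $\det g=p$ as $p\to\infty$.
The Kummer map identifies $\Gamma(\F_p)/\ell\,\Gamma(\F_p)$ with the cokernel of $g-1$ on $\F_\ell^2$, and it sends $P$ to $v$.
If $\ell\nmid p-1$, then $g$ has the eigenvalue $1$ with probability $1/(\ell-1)$, so $\ell$ is bad with probability $1/(\ell(\ell-1))$.
If $\ell\mid p-1$, then $g-1$ has rank one with probability $1/\ell$ and rank zero with probability $1/(\ell(\ell^2-1))$, so $\ell$ is bad with probability $1/\ell^2+1/(\ell(\ell^2-1))$.
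These events are independent for different $\ell$, which gives the factors with $\ell\le L$.

It remains to bound the number of pairs with a bad prime $\ell>L$.
At the cost of a factor $r$ we may count pairs $(\Gamma,P)$. There are $O(p)$ curves $\Gamma$, each with $O(p)$ points.
If $\ell$ is bad, there are two possibilities.

First, $\Gamma(\F_p)$ may contain $(\Z/\ell)^2$.
Then $\ell\mid p-1$, and the Weil bound for the modular curve $X(\ell)$ leaves $O(p/\ell^3+\sqrt p)$ curves.
This gives $O(p^2/L^2+p^{3/2}\log p)$ pairs in total.

Otherwise $\ell$ divides $\#\Gamma(\F_p)$, and $P$ lies in the unique subgroup of index $\ell$.
For $\ell\le p^{1/4}$, the Weil bound for $X_1(\ell)$ leaves $O(p/\ell)$ curves, which gives $O(p^2/L)$ pairs in total.
Each curve has $O(1)$ such primes $\ell>p^{1/4}$, which gives $O(p^{7/4})$ pairs.

Letting first $p$ and then $L$ tend to infinity, we obtain the theorem.
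\end{proof}

\section{On the other discrete Painlev\'e equations} \label{sec:other}

Let $X$ be obtained from $\PP^2$ by nine successive blow-ups at $\F$-points.
Let $D$ be an effective anticanonical divisor over $\F$, all of whose geometric components are orthogonal to $\delta=-K_X$.
These are the surfaces of \cite{Sak}, of elliptic, multiplicative or additive type.
Let $W(X)$ be the group generated by the reflections of $\Pic X$ in the $(-2)$-curves over $\overline\F$, including those in $D$.
For $\alpha\in\delta^\perp$, define the translation
\begin{equation*}
\sigma_\alpha(\lambda)=\lambda+(\lambda\cdot\delta)\alpha-\bigl\{\lambda\cdot\alpha+\tfrac12(\alpha\cdot\alpha)(\lambda\cdot\delta)\bigr\}\delta .
\end{equation*}

By a discrete Painlev\'e equation we mean a sequence of isomorphisms $\varphi_n:X_n\to X_{n+1}$ of such surfaces, preserving the divisors $D$, such that $\varphi_{n*}\in W(X_{n+1})\sigma_\alpha$ for a fixed $\alpha$.
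The Picard groups are identified by the bases given by the blow-ups.
This is the definition by translations in \cite{Sak,KNY}. The factor $W(X_{n+1})$ allows for permutations of the components of $D$ and for special parameters.

Let $m$ be the order of $\mathcal O_D(D)$ in the finite group $\Pic^0(D)(\F)$.
It is the order of $q$ in the multiplicative case, and the order of the step in the elliptic and additive cases.
In the standard forms \cite{KNY} the parameters return after $m$ steps, so that $X_m=X_0=:X$.
Since $\sigma_\alpha W(X_n)\sigma_\alpha^{-1}=W(X_{n+1})$, the return map $\Phi=\varphi_{m-1}\cdots\varphi_0$ satisfies
\begin{equation}
\Phi_*\in W(X)\,\sigma_{m\alpha}. \label{eq:hyp}
\end{equation}

We recall the Halphen pencil (see \cite{CD}).
A non-trivial line bundle of multidegree zero on $D$ has no cohomology \cite{Mum}.
Restricting $\mathcal O(jD)$ to $D$ successively, we find $h^0(jD)=1$ and $h^1(jD)=0$ for $0\le j<m$, and that $|mD|$ is a pencil without base points.
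It defines a relatively minimal fibration $X\to\PP^1$ with connected fibres of arithmetic genus one. No fibre other than $mD$ is multiple, because $h^0(jD)=1$ for $j<m$.
The class $\alpha$ has degree zero on the generic fibre.
By relative minimality, the translation by $\alpha$ on that fibre extends to an automorphism $\tau_\alpha$ of $X$.

The next proposition is known when all fibres are irreducible \cite{Giz,CD}. Over a finite field we need it for all parameters.

\begin{prop} \label{prop:tau}
We have $\tau_{\alpha*}\in W(X)\,\sigma_{m\alpha}$.
\end{prop}
\begin{proof}
We work over $\overline\F$, and put $g=\tau_{\alpha*}\sigma_{m\alpha}^{-1}$.
An isometry fixing $\delta$ is determined by its action on the Euclidean affine space
\begin{equation*}
\mathbb A=\{\lambda\in\Pic X\otimes\mathbb R:\lambda\cdot\delta=1\}/\mathbb R\delta ,
\end{equation*}
on which $\sigma_{m\alpha}$ is the translation by $m\alpha$.
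A class $\lambda\in\Pic X$ has degree $m(\lambda\cdot\delta)$ on the generic fibre, so $\tau_{\alpha*}\lambda-\lambda-m(\lambda\cdot\delta)\alpha$ is trivial there. Hence
\begin{equation}
g\lambda-\lambda\ \text{ is an integral combination of components of fibres.} \label{eq:vert}
\end{equation}

Let $F=\sum a_jF_j$ run over the reducible fibres, with $D$ in place of $mD$.
Components of different fibres are orthogonal, so $\mathbb A=\mathbb A_0\times\prod_F\mathbb A_F$, where $\mathbb A_F$ has the coordinates $d_j=(\lambda\cdot F_j)/(\lambda\cdot F)$ with $\sum a_jd_j=1$.
The map $g$ respects this product, and it is trivial on $\mathbb A_0$ by Eq.~(\ref{eq:vert}).

The group $W(X)$ is the product of the affine Weyl groups $W_F$ acting on the $\mathbb A_F$.
The translations in $W_F$ form the root lattice $L_F$ spanned by the vectors $(F_i\cdot F_j)_j$.
The integral points of $\mathbb A_F$ form a torsor under the weight lattice $L_F^*$, and $W_F$ moves each of them by an element of $L_F$.
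It therefore suffices to show, for each $F$, that $g$ moves some integral point by an element of $L_F$, and that its linear part lies in the finite Weyl group.
The linear part preserves $L_F$, so it is an element of that group times a diagram automorphism.
Recall that diagram automorphisms act faithfully on $L_F^*/L_F$.

Let $F\neq D$. Then $\lambda\cdot F=m$ on $\mathbb A$, so $\sigma_{m\alpha}$ acts on $\mathbb A_F$ by adding $(\alpha\cdot F_j)_j$.
Over the completion of $\PP^1$ at the image of $F$, every integral point $(d_j)$ is the multidegree of a divisor $H$, which we can build from germs transversal to the $F_j$.
This divisor has degree one on the generic fibre, so $\tau_\alpha(H)-H-\alpha$ is equivalent to a combination of the $F_j$.
Thus $g$ moves every integral point by an element of $L_F$.
In particular it is trivial on $L_F^*/L_F$, and both conditions hold.

Let $F=D$. By Eq.~(\ref{eq:vert}), $g$ moves every integral point which comes from $\Pic X$ by an element of $L_D$.
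So it is trivial on the image of $\delta^\perp/\Z\delta\simeq E_8$ in $L_D^*/L_D$.
This image is the whole group if $L_D$ is primitive in $E_8$.
The only other cases are $A_7\subset E_7$, $A_8$ and $D_8$.
There the image is $\Z/4$, $\Z/3$ and the group generated by a spinor class respectively, and the non-trivial diagram automorphism does not fix it pointwise.
Again both conditions hold.
\end{proof}

\begin{theorem} \label{thm:general}
Let $\F$ have $Q$ elements, and let $\Phi$ be an automorphism of $X$ over $\F$ which satisfies Eq.~(\ref{eq:hyp}).\\
(i) We have $\Phi=\theta\tau_\alpha$, where $\theta$ is an automorphism of finite order which commutes with $\tau_\alpha$ and acts trivially on $\Pic X$.\\
(ii) Suppose that $\theta=1$. A point of $(X\setminus D)(\F)$ which is not on a $(-2)$-curve lies on a geometrically integral fibre $C$.
Its period under $\Phi$ is $1$ if it is singular on $C$, and otherwise it is the order of $\alpha|_C$ in $\Pic^0(C)(\F)$.
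In both cases the period lies in one of the intervals of Eq.~(\ref{eq:bins}).\\
(iii) If $\theta$ has order $n$, then (ii) holds for $\Phi^n$ and $n\alpha$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:tau}, $\theta=\Phi\tau_\alpha^{-1}$ acts on $\Pic X$ by an element of $W(X)$.
It permutes the $(-2)$-curves, so it preserves the product of the alcoves $d_j>0$ in the spaces $\mathbb A_F$.
An affine Weyl group acts freely on its alcoves, and hence $\theta_*=1$.
It follows that $\theta\tau_\alpha\theta^{-1}=\tau_\alpha$.
It also follows that $\theta$ descends to an element of the finite group $PGL_3(\F)$. This proves (i).

A fibre other than $mD$ is either geometrically integral or a union of $(-2)$-curves.
On an integral fibre $C$, the map $\tau_\alpha$ fixes the singular point, if there is one, and translates $C^{\sm}$ by $\alpha|_C$.
The group $\Pic^0(C)$ is the smooth locus of a Weierstrass cubic, and we obtain (ii) as in Theorem \ref{thm:finite}.
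Finally $\Phi^n=\tau_{n\alpha}$, which gives (iii).
\end{proof}

The condition $\theta=1$ is easy to check in the models of \cite{KNY}, where $X$ is a blow-up of $\PP^1\times\PP^1$ with coordinates $(f,g)$.
There $\theta$ is a pair of M\"obius transformations which fixes the eight centres and preserves every curve of negative self-intersection.
In the notation of \cite{STT}, it fixes $f=0,\infty,\nu_3$ and $g=0,\infty,1/\nu_1$ for $q$-$P(D_5^{(1)})$ and $q$-$P(E_6^{(1)})$. So $\theta=1$ for all parameters of these two equations.
For $q$-$P(E_7^{(1)})$, $q$-$P(E_8^{(1)})$ and the elliptic Painlev\'e equation, the centres lie on a curve which meets each coordinate line in at most two points.
Hence $\theta=1$ as soon as five of the centres are distinct.

The $(-2)$-curves have to be excluded in (ii), even when $m=1$.
Over $\F_p$ with $p\geq5$, the Lyness map $(x,y)\mapsto(y,(y+a)/x)$ is a translation on the pencil $(x+1)(y+1)(x+y+a)=cxy$.
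It permutes the three lines of the fibre $c=0$ cyclically.
Its cube acts on the line $x=-1$ by $y\mapsto(1-a)/(y+a)$, with multipliers $(a-1)^{\pm1}$.
If $a-1$ is a primitive root, there is an orbit of length $3(p-1)>p+1+2\sqrt p$.
For Eq.~(\ref{eq:qP}), Proposition \ref{prop:fib} (iii) rules out such fibres, which is why the bound holds there for every orbit.

\begin{thebibliography}{99}
\bibitem{AK} A.~Altman and S.~Kleiman, Compactifying the Picard scheme, \textit{Adv. Math.} \textbf{35} (1980), 50--112.
\bibitem{CD} S.~Cantat and I.~Dolgachev, Rational surfaces with a large group of automorphisms, \textit{J. Amer. Math. Soc.} \textbf{25} (2012), 863--905.
\bibitem{CT} A.~S.~Carstea and T.~Takenawa, A classification of two-dimensional integrable mappings and rational elliptic surfaces, \textit{J. Phys. A} \textbf{45} (2012), 155206.
\bibitem{DR} P.~Deligne and M.~Rapoport, Les sch\'emas de modules de courbes elliptiques, \textit{Lecture Notes in Math.} \textbf{349} (1973), 143--316.
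\bibitem{Giz} M.~Gizatullin, Rational $G$-surfaces, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{44} (1980), 110--144.
\bibitem{Hahn} W.~Hahn, On linear geometric difference equations with accessory parameters, \textit{Funkcial. Ekvac.} \textbf{14} (1971), 73--78.
\bibitem{JRV} D.~Jogia, J.~A.~G.~Roberts and F.~Vivaldi, An algebraic geometric approach to integrable maps of the plane, \textit{J. Phys. A} \textbf{39} (2006), 1133--1149.
\bibitem{JLR} N.~Joshi, T.~Lasic Latimer and P.~Roffelsen, On difference-differential Lax pairs and integrals of Painlev\'e equations in finite characteristic, arXiv:2607.06980.
\bibitem{JR1} N.~Joshi and P.~Roffelsen, Arithmetic dynamics of a discrete Painlev\'e equation, arXiv:2508.18578.
\bibitem{JR2} N.~Joshi and P.~Roffelsen, On integrals of non-autonomous dynamical systems in finite characteristic, arXiv:2602.09298.
\bibitem{KNY} K.~Kajiwara, M.~Noumi and Y.~Yamada, Geometric aspects of Painlev\'e equations, \textit{J. Phys. A} \textbf{50} (2017), 073001.
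\bibitem{KMTT} M.~Kanki, J.~Mada, K.~M.~Tamizhmani and T.~Tokihiro, Discrete Painlev\'e II equation over finite fields, \textit{J. Phys. A} \textbf{45} (2012), 342001.
\bibitem{KS} N.~Katz and P.~Sarnak, \textit{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc., 1999.
\bibitem{Lan} S.~Lang, Algebraic groups over finite fields, \textit{Amer. J. Math.} \textbf{78} (1956), 555--563.
\bibitem{Mum} D.~Mumford, Enriques' classification of surfaces in char $p$: I, in \textit{Global Analysis}, Univ. Tokyo Press, 1969, 325--339.
\bibitem{Rai} E.~M.~Rains, Generalized Hitchin systems on rational surfaces, arXiv:1307.4033.
\bibitem{RV} J.~A.~G.~Roberts and F.~Vivaldi, Arithmetical method to detect integrability in maps, \textit{Phys. Rev. Lett.} \textbf{90} (2003), 034102.
\bibitem{Sak} H.~Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, \textit{Comm. Math. Phys.} \textbf{220} (2001), 165--229.
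\bibitem{STT} S.~Sasaki, S.~Takagi and K.~Takemura, $q$-Heun equation and initial-value space of $q$-Painlev\'e equation, arXiv preprint, October 2021.
\bibitem{Tsu} T.~Tsuda, Integrable mappings via rational elliptic surfaces, \textit{J. Phys. A} \textbf{37} (2004), 2721--2730.
\end{thebibliography}

\end{document}
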